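\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathcal L}
\newcommand{\ba}{\backslash}
\newcommand{\Ot}{\operatorname{O}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\norma}[1]{\|{#1}\|_1}

\title[Spectra of lens spaces]{Spectra of lens spaces from the Poisson kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lauret, Miatello and Rossetti proved that two lens spaces are isospectral on
functions (resp.\ on $p$-forms for all $p$) exactly when their congruence
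lattices have equally many vectors of each one-norm (resp.\ of each one-norm
and each number of zero entries). We deduce this theorem, and a formula for all
the multiplicities, from a one-variable identity for the Poisson kernel,
without representation theory. We also give a short proof that their examples,
and the more general ones of DeFord and Doyle, are isospectral in every degree.
It rests on the periodicity of complete symmetric polynomials at distinct roots
of unity.
\end{abstract}

\maketitle

\section{Introduction}

The $p$-spectrum of a closed Riemannian manifold is the spectrum of its
Hodge-Laplace operator on $p$-forms, and manifolds sharing it are called
$p$-isospectral. Manifolds obtained by Sunada's method \cite{Su} are strongly
isospectral: no natural strongly elliptic operator distinguishes them. On the
other hand, Gordon \cite{Go} and Ikeda \cite{Ik88} found manifolds whose
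$p$-spectra agree in some degrees and differ in others. Whether agreement in
all degrees forces strong isospectrality (see \cite[p.~323]{Wo}) was settled in
the negative by Lauret, Miatello and Rossetti \cite{LMR}. Their main theorem
attaches a lattice $\LL\subset\Z^m$ to each lens space of dimension $2m-1$. It
says that knowing the $0$-spectrum amounts to counting the vectors $\mu\in\LL$
by their one-norm $\norma{\mu}$, and that knowing all the $p$-spectra amounts
to counting them by $\norma{\mu}$ and by the number $Z(\mu)$ of zero entries.

The statement on functions now has elementary proofs, one by Mohades and Honari
\cite{MH} and one, based on Molien's formula and the Poisson kernel, in
\cite[\S3]{LMR21}. The two proofs we know of the statement on forms depend on
weight multiplicities of irreducible representations of $\SO(2m)$. The original
one uses Steinberg's formula and a double induction to show that certain
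multiplicities depend only on $\norma{\mu}$ and $Z(\mu)$, and then inverts a
matrix of multiplicities. The one by Lauret \cite{La18}, which gives finer
information, starts from an expression for these multiplicities as a fivefold
sum.

In this paper we show that the Poisson kernel suffices in all degrees. The
results are those of \cite{LMR}, \cite{La18} and \cite{DD}; our contribution
lies in the proofs.

The argument runs as follows. Ikeda \cite{Ik88} showed that the $p$-spectra of
$\Gamma\ba S^{2m-1}$, taken together, carry the same information as the series
$H_\Gamma(x,y)$ that counts $\Gamma$-invariant polynomial forms on $\R^{2m}$.
In Section~\ref{sec:prelim} we prove this directly, using only the Leibniz rule
and the Hodge decomposition. For a lens space, one can count the polynomial
forms in each of the $m$ rotation planes separately. The outcome
(Theorem~\ref{thm:formula}) is
\[
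H_\Gamma(x,y)=\frac1{(1-x^2)^m}\sum_{\mu\in\LL}
x^{\norma{\mu}}A^{Z(\mu)}B^{m-Z(\mu)},
\]
where
\begin{equation}\label{eq:AB}
A=1+2xy+y^2,\qquad B=(1+xy)(1+y/x).
\end{equation}
The main theorem (Theorem~\ref{thm:main}) is read off by setting $y=0$, where
$A=B=1$, and $y=-x$, where $B$ vanishes and $A$ does not.

In Section~\ref{sec:families} we turn to the examples. In \cite{LMR}, the
lattices
\[
\LL(r^2t;\,1,\,1+rt,\,1+3rt)\quad\text{and}\quad
\LL(r^2t;\,1,\,1-rt,\,1-3rt),\qquad 3\nmid r,
\]
are compared by counting points octant by octant, with several parity cases.
DeFord and Doyle \cite{DD} found a more general family, and reduced its
isospectrality to two identities between multivariable rational functions,
which they check by residues. We keep their hypothesis and their idea of using
partial fractions, but need neither identity. The point is that a certain
character sum is real, because it is assembled from terms of the form $|h|^2$
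(Lemma~\ref{lem:real}).

Finally, Section~\ref{sec:lens} recovers, in each dimension $n\ge5$, infinitely
many pairs that are $p$-isospectral for all $p$ and not strongly isospectral.
As in \cite{LMR}, the failure of strong isospectrality comes from a theorem of
Pesce \cite{Pe}. Apart from textbook facts, this is the only result that we
quote, and it is not used before Section~\ref{sec:lens}.

\section{Preliminaries}\label{sec:prelim}

Let $\Gamma$ be a finite subgroup of $\SO(2m)$ acting freely on $S^{2m-1}$. In
this section all forms are complex valued and $\Gamma$-invariant, so forms on
the sphere are the same as forms on $\Gamma\ba S^{2m-1}$. We write $\delta$ for
the codifferential of the sphere and $\Delta=d\delta+\delta d$. Our aim is
Proposition~\ref{prop:Ikeda}, which is a version of Ikeda's formula
\cite[(2.13) and Thm.~2.5]{Ik88}. A reader who accepts it may go on to
Section~\ref{sec:criteria}. The use of polynomial forms to find the spectrum of
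the sphere is classical (see \cite{GM}, \cite{IT}).

\subsection{Polynomial forms}
Let $\xi_1,\dots,\xi_{2m}$ be the coordinates of $\R^{2m}$. Let $\iota$ be
contraction with the radial field $\sum\xi_i\partial_i$, and put
$R=\sum\xi_i^2$ and $\rho=\sum\xi_i\,d\xi_i$. The Euclidean codifferential is
$\delta_0=-\sum\iota_{\partial_i}\partial_i$. Denote by $P_{k,p}$ the space of
$p$-forms on $\R^{2m}$ whose coefficients are homogeneous polynomials of degree
$k$, and by $T_{k,p}$ the kernel of $\iota$ in $P_{k,p}$. Spaces with a
negative index are zero. For $\omega\in P_{k,p}$, Cartan's formula and the
Leibniz rule give
\begin{gather}
\iota d\omega+d\iota\omega=(k+p)\omega,\qquad
\iota(\rho\wedge\omega)=R\omega-\rho\wedge\iota\omega,\qquad
\iota\delta_0\omega=-\delta_0\iota\omega,\label{eq:iota}\\
\delta_0(R\omega)=R\,\delta_0\omega-2\iota\omega,\qquad
\delta_0(\rho\wedge\omega)=-(2m+k-p)\omega-\rho\wedge\delta_0\omega.
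\label{eq:delta}
\end{gather}

By homogeneity, a form in $T_{k,p}$ is determined by its restriction (that is,
its pullback) to the sphere. Let $F_{k,p}\simeq T_{k,p}$ be the space of these
restrictions. Multiplication by $R$ shows that $F_{k-2,p}\subset F_{k,p}$. Any
$\omega\in P_{k,p}$ has the same restriction as
$\iota(\rho\wedge\omega)\in T_{k+2,p}$. Hence, by the Weierstrass theorem and
averaging over $\Gamma$, the space $\sum_kF_{k,p}$ is $L^2$-dense in the
$p$-forms. We set
\[
\lambda_{k,p}=(k+p)(k+2m-2-p),
\]
which is strictly increasing in $k\ge0$.

\begin{lemma}\label{lem:F}
One has $dF_{k,p}\subset F_{k+1,p+1}$ and $\delta F_{k,p}\subset F_{k-1,p-1}$.
If $\alpha\in F_{k,p}$ and $\delta\alpha=0$, then
$\Delta\alpha-\lambda_{k,p}\alpha\in F_{k-2,p}$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the restriction of $\omega\in T_{k,p}$. Then $d\alpha$ is the
restriction of
\[
\eta:=\iota(\rho\wedge d\omega)=R\,d\omega-(k+p)\rho\wedge\omega
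\in T_{k+1,p+1}.
\]
Next, compute $\delta_0\omega$ at a point of the sphere in an orthonormal basis
containing the normal vector. The normal direction contributes
$-k\iota\omega=0$. In tangent directions, the Euclidean and spherical
derivatives of a tangent field differ by a normal vector, which $\omega$ kills.
Thus $\delta\alpha$ is the restriction of $\delta_0\omega$, and this form lies
in $T_{k-1,p-1}$ by \eqref{eq:iota}.

If $\delta\alpha=0$, it follows that $\delta_0\omega=0$. Then
$\Delta\alpha=\delta d\alpha$ is the restriction of $\delta_0\eta$, and
\eqref{eq:delta} gives
\[
\delta_0\eta=R\,\delta_0d\omega-2(k+p)\omega+(k+p)(2m+k-p)\omega
=R\,\delta_0d\omega+\lambda_{k,p}\omega .
\]
Since $\iota$ kills $\delta_0\eta$ and $\omega$, we have
$\delta_0d\omega\in T_{k-2,p}$.
\end{proof}

\subsection{Spherical space forms}
Let $c_{k,p}$ be the multiplicity of $\lambda_{k,p}$ as an eigenvalue of
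$\Delta$ on coexact $p$-forms, and set
\[
C_\Gamma(x,y)=\sum_{k,p\ge0}c_{k,p}\,x^ky^p,\qquad
H_\Gamma(x,y)=\sum_{k,p\ge0}\dim P_{k,p}\;x^ky^p .
\]
In \cite{DD}, $H_\Gamma$ is called the \emph{Hodge series} of $\Gamma$. We
regard these series, as well as $A$ and $B$ in \eqref{eq:AB}, as polynomials in
$y$ over the field $\C((x))$ of formal Laurent series.

\begin{prop}\label{prop:Ikeda}
Every eigenvalue of $\Delta$ on coexact $p$-forms is one of the
$\lambda_{k,p}$ with $k\ge1$, and
\begin{equation}\label{eq:Ikeda}
(1-x^2)H_\Gamma=B\,C_\Gamma+1+xy+(x+y)y^{2m-1}.
\end{equation}
Two spherical space forms $\Gamma\ba S^{2m-1}$ and $\Gamma'\ba S^{2m-1}$ are
$p$-isospectral for all $p\le p_0$ if and only if
$C_\Gamma\equiv C_{\Gamma'}\pmod{y^{p_0+1}}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:F}, the spaces $F_{k,p}$ with $k-p$ fixed form a finite
dimensional complex that is stable under $d$ and under its adjoint $\delta$.
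Hence there is an orthogonal decomposition
\begin{equation}\label{eq:Hodge}
F_{k,p}=(F_{k,p}\cap\ker\Delta)\oplus V_{k,p}\oplus dV_{k-1,p-1},
\end{equation}
where $V_{k,p}=\delta F_{k+1,p+1}$ consists of all the coexact forms in
$F_{k,p}$, and $d$ is injective on $V_{k,p}$.

The self-adjoint operator $\Delta$ preserves $V_{k,p}$ and $V_{k-2,p}$, so it
preserves the orthogonal complement $W_{k,p}$ of the latter in the former. By
Lemma~\ref{lem:F}, $\Delta-\lambda_{k,p}$ maps $W_{k,p}$ into
$W_{k,p}\cap V_{k-2,p}=0$. By \eqref{eq:Hodge} and the density of
$\sum_kF_{k,p}$, the $W_{k,p}$ span a dense subspace of the coexact $p$-forms.
So they are the full eigenspaces, and $c_{k,p}=\dim V_{k,p}-\dim V_{k-2,p}$.
The only forms in $\bigoplus_pT_{0,p}$ are the constant functions, by
\eqref{eq:iota}, so $c_{0,p}=0$.

The harmonic forms on the sphere are spanned by $1$ and by the volume form,
which is the restriction of $\iota(d\xi_1\wedge\dots\wedge d\xi_{2m})$. The
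antipodal map acts on $F_{k,p}$ by $(-1)^{k+p}$. Thus, for $k\ge0$, the first
form lies in $F_{k,0}$ exactly when $k$ is even, and the second lies in
$F_{k,2m-1}$ exactly when $k$ is odd. Taking dimensions in \eqref{eq:Hodge}, we
get
\[
T:=\sum_{k,p\ge0}\dim T_{k,p}\;x^ky^p
=\frac{1+xy^{2m-1}+(1+xy)C_\Gamma}{1-x^2}.
\]
For $k\ge0$, the first identity in \eqref{eq:iota} shows that $\iota$ maps
$P_{k,p}$ onto $T_{k+1,p-1}$, and its kernel is $T_{k,p}$. Since $T(0,y)=1$,
this gives $H_\Gamma=T+(y/x)(T-1)$, which is \eqref{eq:Ikeda}.

Finally, the nonzero part of the $p$-spectrum is the union, with
multiplicities, of the coexact spectra in degrees $p$ and $p-1$. The
multiplicity of $0$ does not depend on $\Gamma$. The last assertion follows by
induction on $p$.
\end{proof}

\section{Isospectrality criteria for lens spaces}\label{sec:criteria}

In this section we compute the Hodge series of a lens space and deduce the main
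theorem. We first fix the terminology, which is that of \cite{LMR}.

Identify $\R^{2m}$ with $\C^m$, with coordinates $w_1,\dots,w_m$. Let $q\ge1$
and let $s_1,\dots,s_m$ be integers coprime to $q$. The \emph{lens space}
$L(q;s_1,\dots,s_m)$ is $\Gamma\ba S^{2m-1}$, where $\Gamma$ is generated by
the rotation $\gamma$ that multiplies each $w_j$ by $e^{2\pi is_j/q}$. Its
\emph{congruence lattice} is
\[
\LL=\LL(q;s_1,\dots,s_m)=
\Big\{(a_1,\dots,a_m)\in\Z^m:\ \textstyle\sum_ja_js_j\equiv0\pmod q\Big\}.
\]
For $\mu=(a_1,\dots,a_m)$, put $\norma{\mu}=\sum_j|a_j|$ and
$Z(\mu)=\#\{j:a_j=0\}$.

\begin{defi}
Let $N_\LL(k,\ell)$ be the number of $\mu\in\LL$ with $\norma{\mu}=k$ and
$Z(\mu)=\ell$, and let $N_\LL(k)=\sum_\ell N_\LL(k,\ell)$. Two lattices in
$\Z^m$ are \emph{$\norma{\cdot}$-isospectral} if they have the same numbers
$N_\LL(k)$, and \emph{$\norma{\cdot}^*$-isospectral} if they have the same
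numbers $N_\LL(k,\ell)$.
\end{defi}

The next identity carries the whole proof. The case $y=0$ is the one used in
\cite[\S3]{LMR21}.

\begin{lemma}\label{lem:Poisson}
With $A$ and $B$ as in \eqref{eq:AB}, one has, as power series in $x$,
\[
f(z):=\frac{(1+yz)(1+y/z)}{(1-xz)(1-x/z)}
=\frac1{1-x^2}\Big(A+B\sum_{a\in\Z\smallsetminus\{0\}}x^{|a|}z^a\Big).
\]
\end{lemma}

\begin{proof}
The numerator of $f$ equals $B-(y/x)(1-xz)(1-x/z)$. Now use the expansion of
the Poisson kernel,
\[
\frac{1-x^2}{(1-xz)(1-x/z)}=\sum_{a\in\Z}x^{|a|}z^a,
\]
and note that $B-(y/x)(1-x^2)=A$.
\end{proof}

\begin{thm}\label{thm:formula}
Let $\Gamma\ba S^{2m-1}$ be a lens space with congruence lattice $\LL$. Then
\begin{equation}\label{eq:formula}
(1-x^2)^mH_\Gamma=\sum_{\mu\in\LL}x^{\norma{\mu}}A^{Z(\mu)}B^{m-Z(\mu)}.
\end{equation}
\end{thm}

\begin{proof}
The monomials in the $w_j$, $\bar w_j$, $dw_j$, $d\bar w_j$ form a basis of the
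space of all polynomial forms on $\R^{2m}$. Label these generators by $xz_j$,
$x/z_j$, $yz_j$, $y/z_j$ respectively, and label each monomial by the product
of the labels of its factors. The sum of all the labels is
$f(z_1)\cdots f(z_m)$.

A monomial with label $x^ky^pz_1^{a_1}\cdots z_m^{a_m}$ is a $p$-form with
coefficients of degree $k$, and $\gamma^*$ multiplies it by
$e^{2\pi i\sum a_js_j/q}$. So $H_\Gamma$ is the sum, over
$\mu=(a_1,\dots,a_m)\in\LL$, of the coefficients of
$z_1^{a_1}\cdots z_m^{a_m}$ in $f(z_1)\cdots f(z_m)$. By
Lemma~\ref{lem:Poisson}, this coefficient is
$(1-x^2)^{-m}x^{\norma{\mu}}A^{Z(\mu)}B^{m-Z(\mu)}$.
\end{proof}

We can now prove the main theorem of \cite{LMR}.

\begin{thm}\label{thm:main}
Let $L$ and $L'$ be lens spaces of dimension $2m-1$, with congruence lattices
$\LL$ and $\LL'$.
\begin{enumerate}
\item[(i)] The spaces are $0$-isospectral if and only if the lattices are
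$\norma{\cdot}$-isospectral.
\item[(ii)] The spaces are $p$-isospectral for every $p$ if and only if the
lattices are $\norma{\cdot}^*$-isospectral.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Gamma$ and $\Gamma'$ be the two groups, and put
$D_\ell=\sum_k\big(N_\LL(k,\ell)-N_{\LL'}(k,\ell)\big)x^k$. By
\eqref{eq:Ikeda} and \eqref{eq:formula},
\begin{equation}\label{eq:diff}
(1-x^2)^{m-1}B\,(C_\Gamma-C_{\Gamma'})=\sum_{\ell=0}^mD_\ell\,A^\ell B^{m-\ell}.
\end{equation}
By Proposition~\ref{prop:Ikeda}, the spaces are $0$-isospectral exactly when
the left side vanishes at $y=0$. There the right side is $\sum_\ell D_\ell$,
which gives (i).

Likewise, the spaces are $p$-isospectral for every $p$ exactly when
\eqref{eq:diff} vanishes identically. This certainly happens if all the
$D_\ell$ are zero. Conversely, suppose that it vanishes and that $\ell$ is the
largest index with $D_\ell\ne0$. Divide the right side by $B^{m-\ell}$ and set
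$y=-x$. Then $B=0$ and $A=1-x^2$, so $D_\ell(1-x^2)^\ell=0$, a contradiction.
\end{proof}

The same identities give the multiplicity formula of \cite[\S3]{LMR}, with
explicit coefficients (compare \cite[Thm.~2.2]{La18}).

\begin{coro}\label{cor:mult}
For $k\ge1$ and $0\le p\le2m-2$, the multiplicity of $\lambda_{k,p}$ on the
coexact $p$-forms of a lens space with congruence lattice $\LL$ is
\[
c_{k,p}=\sum_{r=0}^{\lfloor(k+p)/2\rfloor}\sum_{\ell=0}^m
M_{p,\ell}(r)\,N_\LL(k+p-2r,\ell),
\]
where $M_{p,\ell}(r)$ is the coefficient of $X^rY^p$ in the power series
\[
(1+2XY+XY^2)^\ell\,\big((1+Y)(1+XY)\big)^{m-1-\ell}\,(1-X)^{1-m}.
\]
In particular, $c_{k,0}=\sum_r\binom{r+m-2}{m-2}N_\LL(k-2r)$ if $m\ge2$.
\end{coro}

\begin{proof}
Substitute \eqref{eq:formula} in \eqref{eq:Ikeda} and divide by $B$, expanding
in powers of $y$. The term $(1+xy)/B=1/(1+y/x)$ has no positive power of $x$,
and $(x+y)y^{2m-1}/B$ is divisible by $y^{2m-1}$. Neither contributes to the
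coefficient of $x^ky^p$. In what remains, put $X=x^2$ and $Y=y/x$.
\end{proof}

\begin{rem}
Equation \eqref{eq:diff} also yields Lauret's refinement
\cite[Cor.~2.3]{La18}. In $\C((x))[[y]]$, the element $B$ is a unit and $A/B-1$
is $y$ times a unit. So $L$ and $L'$ are $p$-isospectral for all $p\le p_0$ if
and only if $(u-1)^{p_0+1}$ divides $\sum_\ell D_\ell u^\ell$, that is, if and
only if $\sum_\ell\ell^hD_\ell=0$ for $0\le h\le p_0$.
\end{rem}

\begin{rem}
We have not used that $\Gamma$ acts freely. Hence everything above holds for
orbifold lens spaces too.
\end{rem}

\section{Pairs of $\norma{\cdot}^*$-isospectral lattices}\label{sec:families}

The purpose of this section is to prove the lattice form of the theorem of
DeFord and Doyle \cite[Thm.~1]{DD}, which contains the family of \cite{LMR}.
Fix positive integers $r$ and $t$ and a vector $b=(b_1,\dots,b_m)\in\Z^m$, and
set
\begin{equation}\label{eq:Lpm}
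\LL^\pm=\LL(r^2t;\,1\pm rtb_1,\dots,1\pm rtb_m).
\end{equation}

\begin{defi}[\cite{DD}]
The vector $b$ is \emph{univalent} modulo $e$ if its entries are distinct
modulo $e$. It is \emph{reversible} modulo $e$ if there are a permutation $\pi$
and an integer $c$ with $b_{\pi(j)}\equiv c-b_j\pmod e$ for all $j$. It is
\emph{hereditarily good} modulo $r$ if, modulo each divisor of $r$, it is
univalent or reversible.
\end{defi}

Let $E(\alpha,\beta,\ell)$ be the finite set of $\mu\in\Z^m$ with $Z(\mu)=\ell$
whose positive entries add up to $\alpha$ and whose negative entries add up to
$-\beta$.

\begin{lemma}\label{lem:real}
Let $b$ be hereditarily good modulo $r$. If $\zeta^r=1$ and
$\alpha\equiv\beta\pmod r$, then
$S(\zeta):=\sum_{\mu\in E(\alpha,\beta,\ell)}\zeta^{b\cdot\mu}$ is real.
\end{lemma}

\begin{proof}
Let $e$ be the order of $\zeta$. If $b$ is reversible modulo $e$, permuting the
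coordinates by $\pi$ preserves $E(\alpha,\beta,\ell)$ and turns $b\cdot\mu$
into $c(\alpha-\beta)-b\cdot\mu\equiv-b\cdot\mu\pmod e$. So $S(\zeta)$ equals
its conjugate.

Otherwise, the numbers $\zeta_j=\zeta^{b_j}$ are distinct. For
$J\subset\{1,\dots,m\}$, write
$\prod_{j\in J}(1-\zeta_jv)^{-1}=\sum_{i\ge0}h_i(J)v^i$. The sum $S(\zeta)$ is
the coefficient of $u^\ell v^\alpha w^\beta$ in
\begin{align*}
\prod_{j=1}^m\Big(u+\sum_{a\ge1}(\zeta_jv)^a+\sum_{a\ge1}(\bar\zeta_jw)^a\Big)
&=\prod_{j=1}^m\Big(u-1+\frac{1-vw}{(1-\zeta_jv)(1-\bar\zeta_jw)}\Big)\\
&=\sum_J(u-1)^{m-|J|}(1-vw)^{|J|}
\sum_{i,i'\ge0}h_i(J)\overline{h_{i'}(J)}\,v^iw^{i'}.
\end{align*}
Thus $S(\zeta)$ is an integer combination of products
$h_i(J)\overline{h_{i'}(J)}$ with $i-i'=\alpha-\beta\equiv0\pmod r$. If $J$ is
empty, such a product is $0$ or $1$. If not, partial fractions give
$h_i(J)=\sum_{j\in J}\kappa_j\zeta_j^i$ for all $i\ge0$, with $\kappa_j$
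independent of $i$. Hence $h_i(J)$ depends only on $i$ modulo $r$, and the
product is $|h_i(J)|^2$.
\end{proof}

\begin{thm}\label{thm:lattices}
If $b$ is hereditarily good modulo $r$, then $\LL^+$ and $\LL^-$ are
$\norma{\cdot}^*$-isospectral.
\end{thm}

\begin{proof}
It suffices to show that each $E(\alpha,\beta,\ell)$ contains as many points of
$\LL^+$ as of $\LL^-$. A point $\mu$ of this set lies in $\LL^\pm$ if and only
if
\[
\alpha-\beta\pm rt\,(b\cdot\mu)\equiv0\pmod{r^2t}.
\]
There are no solutions unless $\alpha-\beta=rt\nu$ with $\nu\in\Z$. In that
case the condition reads $b\cdot\mu\pm\nu\equiv0\pmod r$, so the number of
solutions is
\[
\frac1r\sum_{\zeta^r=1}\zeta^{\pm\nu}S(\zeta).
\]
By Lemma~\ref{lem:real}, these two integers are complex conjugates of each
other, hence equal.
\end{proof}

\section{Lens spaces isospectral in every degree}\label{sec:lens}

We close by applying the previous two sections to obtain manifolds that are
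$p$-isospectral for all $p$ and not strongly isospectral.

Each representation $\tau$ of $\Ot(n)$ defines a natural bundle on Riemannian
$n$-manifolds, and we call two manifolds \emph{$\tau$-isospectral} if their
connection Laplacians $\nabla^*\nabla$ on this bundle have the same spectrum.
Strongly isospectral manifolds are $\tau$-isospectral for all $\tau$. We use
the following result of Pesce \cite[Prop.~III.1]{Pe}; for this formulation see
\cite[\S1]{La14} and \cite[Lem.~2.12]{Wo}. (Those sources use the Casimir
operator, which for irreducible $\tau$ differs from $\nabla^*\nabla$ by a
constant.)

\begin{prop}[Pesce]\label{prop:Pesce}
If the spherical space forms $\Gamma\ba S^n$ and $\Gamma'\ba S^n$ are
$\tau$-isospectral for every irreducible representation $\tau$ of $\Ot(n)$,
then there is a bijection $\Gamma\to\Gamma'$ that sends each element to one of
its conjugates in $\Ot(n+1)$.
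\end{prop}

\begin{thm}\label{thm:examples}
Let $m\ge3$, $t\ge1$ and $r\ge m+3$, and assume that $r$ has no divisor $e$
with $3\le e\le m$. Let $b=(0,1,\dots,m-2,m)$. Then the lens spaces
\[
L^\pm=L(r^2t;\,1\pm rtb_1,\dots,1\pm rtb_m)
\]
are $p$-isospectral for every $p$ and are not strongly isospectral. The same is
true of $L^+\times S^1$ and $L^-\times S^1$.
\end{thm}

For $m=3$ we have $b=(0,1,3)$, and the hypothesis says that $r\ge7$ and
$3\nmid r$. This is exactly the family of \cite[\S7]{LMR}. Letting $m$ vary and
taking $r$ prime, we obtain infinitely many pairs in each dimension $n\ge5$,
and they are lens spaces when $n$ is odd.

\begin{proof}
The vector $b$ is reversible modulo $1$ and $2$, and univalent modulo every
$e>m$. By Theorems~\ref{thm:lattices} and \ref{thm:main}, the spaces $L^\pm$
are $p$-isospectral for every $p$. So are the spaces $L^\pm\times S^1$, because
the $p$-spectra of a product are determined by those of its factors.

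Suppose that $L^+$ and $L^-$ are $\tau$-isospectral for all $\tau$. By
Proposition~\ref{prop:Pesce}, the generator of the first group has the same
eigenvalues as a power of the generator of the second. So there are an integer
$c$, signs $\epsilon_j$ and a permutation $\pi$ with
\[
1+rtb_j\equiv\epsilon_jc\,(1-rtb_{\pi(j)})\pmod{r^2t}\qquad(1\le j\le m).
\]
Reducing modulo $rt\ge3$, we see that the $\epsilon_jc$ are all equal to one
integer $1+rtc_0$. Hence $b_j\equiv c_0-b_{\pi(j)}\pmod r$, and the reflection
$a\mapsto c_0-a$ of $\Z/r\Z$ preserves the set $\{0,1,\dots,m-2,m\}$. The
cyclic gaps of this set have lengths $1,\dots,1,2,r-m$. The last one is
strictly the longest, so the reflection swaps its endpoints $m$ and $0$. It
then sends $1$ to $m-1$, which is not in the set. This is a contradiction.

Finally, suppose that the spaces $L^\pm\times S^1$ are $\sigma$-isospectral for
every representation $\sigma$ of $\Ot(2m)$. The heat trace for $\sigma$ on
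$L^\pm\times S^1$ is the heat trace of $S^1$ times the heat trace for
$\sigma|_{\Ot(2m-1)}$ on $L^\pm$. So the heat traces of $L^+$ and $L^-$ agree
on the image of the restriction map between the representation rings. This
image contains every $\bigwedge^p\C^{2m-1}$, since $\bigwedge^p\C^{2m}$
restricts to $\bigwedge^p\C^{2m-1}\oplus\bigwedge^{p-1}\C^{2m-1}$. The exterior
powers generate the representation ring of $\SO(2m-1)$, and the top one is the
determinant, so they also generate that of
$\Ot(2m-1)=\SO(2m-1)\times\{\pm1\}$. Thus $L^+$ and $L^-$ are
$\tau$-isospectral for all $\tau$, which we have just excluded.
\end{proof}

\end{document}
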